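\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fM}{\mathfrak M}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}

\title[Elliptic homotopy type and nef anticanonical bundle]{Compact K\"ahler manifolds with elliptic homotopy type and nef anticanonical bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

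\begin{document}

\begin{abstract}
We show that a compact K\"ahler manifold with elliptic homotopy type and nef anticanonical bundle has $h^{p,q}=0$ for $p\ne q$. This holds in every dimension, and applies in particular to all rationally elliptic Fano manifolds.
\end{abstract}

\maketitle

\section{introduction}

A simply connected closed manifold is \emph{rationally elliptic}, or has \emph{elliptic homotopy type}, when its rational homotopy is finite dimensional. Flag manifolds and towers of projective bundles are K\"ahler examples, and so are many Fano threefolds of neither kind \cite{AB}. All of them are of \emph{Hodge--Tate type}: $h^{p,q}=0$ for $p\neq q$. The basic question about the Hodge diamonds of rationally elliptic K\"ahler manifolds is whether this is always so.

Amor\'os and Biswas \cite{AB} proved that it is so in dimension $\le3$. In dimension $4$, Su and Yang \cite{SY} showed that the odd Betti numbers vanish and that at most one diamond is not of Hodge--Tate type. Yang \cite{Ya} excluded this diamond for fourfolds in $\PP^8$. In higher dimensions it is shown in \cite{SY} that the geometric genus is zero, that the odd Betti numbers vanish when the exponents are close to extremal, and that projective spaces and quadrics are the only rationally elliptic complete intersections. As far as we know, from dimension $5$ on even the vanishing of $b_3$ was open for Fano manifolds.

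In this paper we answer the question in all dimensions when the anticanonical bundle is nef.

\begin{Theorem}\label{thm:main}
Let $X$ be a simply connected compact K\"ahler manifold with $-K_X$ nef, for instance a Fano manifold. If $X$ is rationally elliptic, then
\begin{enumerate}
\item all the odd Betti numbers of $X$ are zero;
\item $h^{p,q}(X)=0$ for all $p\ne q$.
\end{enumerate}
\end{Theorem}

\begin{remark}
The theorem does not follow from the K\"ahler package. Consider $\mathbb R[\omega]\otimes\wedge(a,b)/(\omega^3-ab)$, where $|\omega|=2$ and $a,b$ span a Hodge structure of type $(2,1)+(1,2)$. This is the cohomology of a formal elliptic space. It satisfies Hard Lefschetz and, for one of the two orientations of $H^3$, the Hodge--Riemann relations in complex dimension $5$. Its exponents are the exceptional ones of \cite[Proposition 3.5]{SY}.
\end{remark}

Recall that $X$ is \emph{monotone} if $c_1(X)$ is a real multiple of a K\"ahler class. This is automatic when $h^{1,1}=1$. The second part of the next statement strengthens \cite[Corollary 1.4 (2)]{SY}.

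\begin{corollary}\label{cor:mon}
Let $X$ be a compact K\"ahler manifold of dimension $n$ with elliptic homotopy type.
\begin{enumerate}
\item If $-K_X$ is nef, then $\langle c_n(X),[X]\rangle>0$.
\item If $X$ is monotone and not of Hodge--Tate type, then $K_X$ is ample.
\end{enumerate}
\end{corollary}

Theorem \ref{thm:main} comes from a restriction on cohomology algebras which has nothing to do with ellipticity. Say that a class of type $(p,q)$ has \emph{charge} $p-q$. Let $Q$ be the space of minimal generators of $H^*(X;\C)$ and $R$ the space of minimal relations (see \S\ref{sec:formal}). Denote by $Q_w$ and $R_w$ their parts of charge $w$.

\begin{Theorem}\label{thm:rel}
Let $X$ be a rationally connected projective manifold with $-K_X$ nef. Then $\dim Q_w\le\dim R_w$ for every integer $w$.
\end{Theorem}

\begin{remark}
We prove nothing about manifolds whose anticanonical bundle is not nef. In particular, the existence of a fourfold with the diamond (g) of \cite{SY} remains open.
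\end{remark}

The idea is to deform $H^*(X;\C)$ by counting rational curves, and to show that the deformed algebra has a one-dimensional factor (Theorem \ref{thm:factor}). At that factor every generator has to be killed by a relation. Gromov--Witten invariants can be negative, so we use a different virtual class, supported on the stable maps whose bubbles can be smoothed locally. Over a general point it counts actual curves. We do not compare the resulting algebra with quantum cohomology.

Several ideas are borrowed. Bayer--Manin \cite{BM} and Hertling--Manin--Teleman \cite{HMT} showed that semisimple quantum cohomology forces Hodge--Tate type, and Galkin \cite{Ga} obtained a one-dimensional factor for toric Fano manifolds from positivity. The lifting of presentations is due to Siebert--Tian \cite{ST}. Graph spaces and the polynomiality argument are Givental's \cite{Gi}, and equivariant volumes of spaces of based maps appear in \cite{Br}. Main components were used to modify virtual classes in genus one in \cite{VZ}. The substitution in the proof of Proposition \ref{prop:honest} imitates the sprays of Oka theory. For the positivity of one-point descendants at a general point, and for its failure in the presence of curves of negative anticanonical degree, see Wu \cite{Wu} and the references there.

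\section{Preliminaries}

Write $H=H^*(X;\C)$ and $n=\dim X$, and let $H_0=\bigoplus_pH^{p,p}$ be the part of charge zero. The Koszul sign rule is understood throughout.

\subsection{Formal elliptic spaces}\label{sec:formal}
Choose a bigraded complement $Q$ of the decomposables in $H^+$, and let $S$ be the free graded commutative algebra on $Q$. Then $H=S/\mathfrak a$ for a bigraded ideal $\mathfrak a$, and we put $R=\mathfrak a/S^+\mathfrak a$. Compact K\"ahler manifolds are formal \cite{DGMS}, so the following theorem applies to them.

\begin{Theorem}[F\'elix--Halperin \cite{FH}]\label{thm:FH}
If a simply connected space is formal and rationally elliptic, then $\mathfrak a$ is generated by a regular sequence of elements of even degree.
\end{Theorem}

\subsection{Rational curves}\label{sec:rc}
A simply connected compact K\"ahler manifold with nef anticanonical bundle is the product of a manifold with $c_1=0$ and a rationally connected projective manifold. This is proved in \cite{CH} for projective manifolds and in \cite{MWWZ} in general.

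From here to the end of \S\ref{sec:pos}, $X$ is rationally connected, $-K_X$ is nef and $n\ge1$. Embed $X\subset\PP^N$ so that $T_X(1)$ is globally generated, and let $h$ be the hyperplane class. The \emph{bidegree} $(d,D)$ of a curve consists of its degrees against $-K_X$ and $h$. Thus $d\ge0$.

We use two facts from \cite[II.3, IV.3]{Ko}. Every rational curve through a very general point is free. There are a bidegree $(d_0,D_0)$ and a dense open set $U\subset X\times X$ such that every pair in $U$ is joined by a very free rational curve of that bidegree. Put $\nu=d_0-n>0$.

\subsection{Equivariant volumes}
Let $T=\C^*$ and $H_T^*(\mathrm{pt})=\C[z]$. A homogeneous function has \emph{weight} $w$ if its divisor has equivariant class $wz$. On a Deligne--Mumford stack with compact fixed locus, the localization theorem \cite{EG,Kr} defines the integral of an equivariant Borel--Moore class, with values in $\C[z^{\pm1}]$. In the same way it defines the push-forward along an invariant map to a power of $X$. These operations commute with proper push-forward and depend only on a neighbourhood of the fixed locus.

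Let $\cP\subset H_0$ be the convex cone generated by the classes of closed strongly positive $(p,p)$-forms, $0\le p\le n$. Any closed real $(p,p)$-form becomes strongly positive after adding a large multiple of the $p$-th power of a K\"ahler form. So $\cP$ has nonempty interior in the real part of $H_0$.

Let $V$ be a vector space whose coordinates have positive weights, and let $T$ act trivially on $X^k$. For an invariant cycle $Y$ on $V\times X^k$ and $O=\alpha_1\otimes\dots\otimes\alpha_k$, put $\vol(Y,O)=\int_YO$.

\begin{Lemma}\label{lem:vol}
Suppose that all $\alpha_i\in\cP$, that $z>0$, and that $Y$ is effective and of pure dimension.
\begin{enumerate}
\item $\vol(Y,O)\ge0$.
\item Take homogeneous functions on $V$ of weight $\le w$. Let $W$ be a sum of distinct irreducible components of their common zero set in $Y$, all of codimension $c$ in $Y$. Then $\vol(W,O)\le(wz)^c\vol(Y,O)$.
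\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We may assume that $Y$ is irreducible. If $Y\subset\{0\}\times X^k$, we are integrating a strongly positive form. Otherwise some coordinate, of weight $j>0$, is nonzero on $Y$. Then $jz\vol(Y,O)$ is the volume of its divisor, and we use induction on the dimension.

(2) Discard the components of $Y$ which contain no component of $W$. Replace each of the others by the divisor of one of the given functions not vanishing identically on it. By (1) this multiplies the volume by at most $wz$. After $c$ such steps we have an effective cycle containing $W$.
\end{proof}

\subsection{Virtual pull-backs}
We use two foundational results. First, let $\fB\to P$ be a proper finitely presented morphism of derived stacks, of finite Tor-amplitude. Then the stack of maps from its fibres to $X$ is a derived (higher) Artin stack over $P$, with relative tangent complex $R\Gamma(\fB,f^*T_X)$ at $f$ \cite[Theorem 5.1.1]{HLP}. Second, a quasi-smooth morphism $r$ of derived Artin stacks has a refined Gysin map $r^!$ on rational Chow groups, compatible with composition and base change \cite{Kh}. Equivariant versions are obtained by passing to quotients by $T$.

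\section{Smoothable bubbles}

\subsection{The virtual class}
Let $\cC\to B$ be a projective family of nodal curves of genus zero over a smooth variety, possibly with an action of $T$. Let $G=G(\cC)$ be the stack of genus zero stable maps
$$(c,f)\colon\Sigma\to\cC_b\times X$$
for which $c$ has degree one over each component of $\cC_b$. In each bidegree it is proper over $B$. The components contracted by $c$ are the \emph{bubbles}. The \emph{interior} is the open set of maps without bubbles.

Let $\fM$ be the stack of triples $(b,\Sigma,c)$. We give $G$ its usual derived structure, with tangent complex $R\Gamma(\Sigma,f^*T_X)$ over $\fM$. Let $P$ be defined like $G$, with $\PP^N$ in place of $X$. It is smooth over $\fM$, and its interior is smooth over $B$.

A \emph{cutoff} is a vector bundle $\cV$ with a section $\sigma$, defined on the universal curve of $P$ over a Zariski or \'etale neighbourhood of the images of the bubbles, such that
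\begin{itemize}
\item the zero set of $\sigma$ is the union of the bubbles;
\item $\cV^\vee\otimes f^*\mathcal O(-1)$ is generated by sections, locally over $\cC\times_BP$.
\end{itemize}
Equivariant cutoffs exist. Indeed $\cC\times_BP$ has the equivariant resolution property, so there is a vector bundle $\mathcal E$ surjecting onto $c_*f^*\mathcal O(-1)$. Take for $\sigma$ the map $c^*\mathcal E\to f^*\mathcal O(-1)$. The tensor product of two cutoffs is again a cutoff.

Let $\fB$ be the derived zero locus of $\sigma$, and $\cI$ the fibre of $\mathcal O\to\mathcal O_\fB$. Near the bubbles $\cI$ is the Koszul complex $\cdots\to\wedge^2\cV^\vee\to\cV^\vee$. Since $T_X(1)$ is globally generated, at every point of $G$ we have
\begin{equation}\label{eq:van}
R^1c_*(\cI\otimes f^*T_X)=0 .
\end{equation}

Let $\cY\to P$ be the stack of maps from the fibres of $\fB$ to $X$, and $r\colon G\to\cY$ the restriction. The tangent complexes of $G$ and $\cY$ over $P$ have no cohomology above degree one. Their first cohomology groups are $H^0(\Sigma,f^*N_{X/\PP^N})$ and $H^1(\fB,f^*T_X)$. The map between these is the composite of two surjections through $H^1(\Sigma,f^*T_X)$. Hence $r$ is quasi-smooth.

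Over the interior of $P$ the locus $\fB$ is empty, so $\cY=P$ there. Let $\cY^\sm$ be the reduced closure of this open set in $\cY$, and define
$$[G]^\sm=r^![\cY^\sm].$$
This class is supported on $r^{-1}(\cY^\sm)$. It has the expected dimension $n+d+\dim B$, and on the interior it is the usual virtual class.

\begin{Lemma}\label{lem:basic}
\begin{enumerate}
\item The class $[G]^\sm$ does not depend on the cutoff.
\item Let $B=B'\times\Aff^1$. Restrict to an open set of maps all of whose bubbles lie over points where the family is \'etale locally a product with $\Aff^1$. There the Gysin restriction of $[G]^\sm$ to $B'\times\{\tau\}$ is the class $[G]^\sm$ of the restricted family.
\item Let $\cC$ be obtained by gluing $\cC'$ and $\cC''$ along sections of their smooth loci. On the open set of maps with no bubble over this node, $[G(\cC)]^\sm$ is the Gysin pull-back of $[G(\cC')]^\sm\times[G(\cC'')]^\sm$ along the diagonal of $X$.
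\end{enumerate}
In (3) we take $\cC''$ to be a single curve.
\end{Lemma}

\begin{proof}
(1) It suffices to compare a cutoff with its tensor product with another one. Mark the objects attached to the product by a tilde. There is a restriction map $\widetilde\cY\to\cY$. Its obstruction space at a point of $G$ is $H^1$ of $\mathrm{cone}(\widetilde\cI\to\cI)\otimes f^*T_X$. This complex is supported on the bubbles, so the group vanishes by \eqref{eq:van}. Thus the map is smooth along the image of $G$. It is an isomorphism over the interior, so it pulls $[\cY^\sm]$ back to $[\widetilde\cY^\sm]$.

(2) It is enough to see that $\cY^\sm$ is flat over $\Aff^1$, and that its fibres are the corresponding closures for the restricted families. This is a local statement, and by the proof of (1) it can be checked with any local cutoff. Deformations of $c$ are determined over \'etale neighbourhoods of the images of the bubbles. So $\fM$ has a chart $M'\times\Aff^1$ over which a neighbourhood of the bubbles is pulled back from $M'$. Choose the cutoff on $M'$. Then $\cY$ and $\cY^\sm$ are pulled back, along a map which is smooth on each fibre over $\Aff^1$, from stacks over $M'$.

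(3) Use a cutoff for $\cC'$ on one side of the node and a cutoff for $\cC''$ on the other. On our open set $P=P'\times_{\PP^N}P''$ is smooth over $\fM'\times\fM''$. So $[\cY^\sm]$ is the Gysin pull-back of $[\cY'^{\,\sm}]\times[\cY''^{\,\sm}]$. Also $G=G'\times_XG''$ as derived stacks. Now factor $G\to\cY'\times\cY''$ once through $\cY$ and once through $G'\times G''$.
\end{proof}

\subsection{Maps through general points}
Two families will be used.
\begin{itemize}
\item \emph{The line.} Here $B$ is a point and $\cC=\PP^1$, with a coordinate $t$ of weight $1$. Put $\Delta=\{t=0\}$. There is $s=1$ section at infinity.
\item \emph{The conic.} Here $B=\Aff^1$, with a coordinate $\varepsilon$ of weight $2$. The family $\cC$ is the closure in $\PP^2\times B$ of $\{t_+t_-=\varepsilon\}$, where $t_\pm$ have weight $1$. Put $\Delta=\{t_+=t_-\}$. There are $s=2$ sections at infinity $\infty_\pm$, the poles of $t_\pm$.
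\end{itemize}
In both cases the equivariant class of $\Delta$ is $z$ plus the classes of the sections at infinity. It restricts to $z$ at the origin and to $0$ at infinity.

Let $G^\circ\subset G$ be the open set of maps with no bubble at infinity, and let $\ev\colon G^\circ\to X^s$ be evaluation at infinity. The fixed locus of $G^\circ$ is compact in each bidegree.

Fix a very general $x\in X^s$. The interior maps in $\ev^{-1}(x)$ are free on each component. By generic smoothness they form a smooth variety of the expected dimension, on which, for the conic, $\varepsilon=0$ is a reduced divisor. Let $Y$ be its closure in $\ev^{-1}(x)$.

\begin{Proposition}\label{prop:honest}
The Gysin restriction of $[G^\circ]^\sm$ to $\ev^{-1}(x)$ is $[Y]$.
\end{Proposition}

\begin{proof}
Let $W$ be an irreducible component of $r^{-1}(\cY^\sm)\cap G^\circ$ which dominates $X^s$. We show that $W$ meets the interior. The support of the restricted class is then contained in $Y$, which has the expected dimension. The multiplicities can be read off on the interior, where they are $1$.

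Let $K$ be an algebraic closure of the function field of $W$, and $\xi=(b,\Sigma,c,f)$ the corresponding $K$-point. There is an arc $\operatorname{Spec}K[[\eta]]\to\cY^\sm$ through $r(\xi)$ whose generic point is interior. It gives a deformation $\Sigma_\eta\to C_\eta$ of $c$ which is an isomorphism for $\eta\ne0$, and a deformation of $f|_\fB$.

We may assume that $C_\eta$ is defined over $\C[[\eta]]$. Indeed, if $b\neq0$ we identify the conic with $\PP^1$ by $t_+$. If $b=0$ we reparametrize the arc so that $\varepsilon$ is zero or a power of $\eta$. Then every $\C$-derivation $\partial$ of $K$ acts on $C_\eta$, killing $\eta$ and the coordinates.

Let $C$ be the special fibre of $C_\eta$. Choose a finite set $E\subset C$ which contains the images of the bubbles and meets every component. For $e\in E$ let $\widehat{\mathcal O}_e$ be the completed local ring of $C_\eta$ at $e$, and let $\Sigma_e$ be the base change of $\Sigma_\eta$ to it. By \eqref{eq:van}, the deformation of $f|_\fB$ extends, order by order in $\eta$, to a deformation $f_e\colon\Sigma_e\to X$ of $f$. We shall modify these local deformations until they glue.

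The modifications are substitutions. For $g\in\widehat{\mathcal O}_e$ and $j\ge1$, the map $\exp(\eta^jg\partial)$ is an automorphism of $\widehat{\mathcal O}_e$ which fixes $\eta$ and is the identity modulo $\eta^j$. Pull back the pair $(\Sigma_e,f_e)$ along it. The result is again a flat deformation of the same special fibre, with no bubbles for $\eta\neq0$, and it is unchanged modulo $\eta^j$. On the punctured formal neighbourhood $C_e^\times$ of $e$ in $C$, the map changes modulo $\eta^{j+1}$ by $\eta^jg\,\partial f$. Here $\partial f$ is the section of $f^*T_X$ over $C\setminus E$ obtained by differentiating $f$. It is regular on the normalization of $C$.

Suppose that we have a deformation of $f|_{C\setminus E}$ modulo $\eta^j$ which agrees with all the $f_e$. Since $C\setminus E$ is affine, it extends modulo $\eta^{j+1}$. The discrepancy with the $f_e$ lies in $\bigoplus_e\Gamma(C_e^\times,f^*T_X)$. It can be removed if the map
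\begin{equation}\label{eq:cech}
\Gamma(C\setminus E,f^*T_X)\oplus\bigoplus_{e}\sum_\partial\widehat{\mathcal O}_e\,\partial f\longrightarrow\bigoplus_e\Gamma(C_e^\times,f^*T_X)
\end{equation}
is surjective.

Let $\mathcal F$ be the coherent sheaf on $C$ generated by the sections $\partial f$. As $W$ dominates $X^s$, these sections span $f^*T_X$ at the points at infinity. So they span it generically on each component of $C$. The cokernel of \eqref{eq:cech} is therefore $H^1(C,\mathcal F')$, for a sheaf $\mathcal F'\supset\mathcal F$ with $\mathcal F'/\mathcal F$ of finite length. But $\mathcal F$ is globally generated and $C$ has genus zero. Hence $H^1(C,\mathcal F)=0$, and \eqref{eq:cech} is surjective.

The substitutions converge $\eta$-adically. Formal gluing \cite{MB} at each order now gives a $K[[\eta]]$-point of $G$ through $\xi$ whose generic point is interior. The interior is contained in $r^{-1}(\cY^\sm)$, and $\xi$ is the generic point of a component of this set. So $\xi$ is interior.
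\end{proof}

\section{A deformation of the cohomology algebra}

Choose a countable subfield $F\subset\C$ over which the Hodge decomposition is defined, and put $H_F=H^*(X;F)$. Let $\Lambda=F[[y]][q]$. We give $q$ and $z$ degree $2$, and $y$ degree $0$. From now on the part of $[G]^\sm$ of bidegree $(d,D)$ is weighted by $q^dy^D$, and we sum over all bidegrees.

A \emph{monomial} of length $k$ is a tensor $O=\alpha_1\otimes\dots\otimes\alpha_k$ of cohomology classes. We write $OO'$ for concatenation. For an invariant divisor $Z\subset\cC$ put
$$\kappa_Z(O)=\prod_i\pi_*\bigl(f^*\alpha_i\cup c^*[Z]\bigr),$$
where $\pi$ is the universal curve over $G$. Equivalently, we integrate over the $k$-fold fibre product of the universal curve, which is flat over $G$. For the line, define non-equivariantly
$$\langle O\rangle=\int_{[G]^\sm}\kappa_{\mathrm{point}}(O).$$
This is graded symmetric. It vanishes unless $O$ has total charge zero, because $[G]^\sm$ is algebraic. Its term of bidegree $(0,0)$ is $\int_X\alpha_1\cdots\alpha_k$. By localization define
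\begin{align*}
I_O(z)&=\ev_*\bigl(\kappa_\Delta(O)\cap[G^\circ]^\sm\bigr)&&\text{for the line},\\
J_O(z)&=2z\,\ev_*\bigl(\kappa_\Delta(O)\cap[G^\circ]^\sm\bigr)&&\text{for the conic}.
\end{align*}
These are series with coefficients in $H_F$ and in $H_F\otimes H_F$. Denote the Poincar\'e pairings by $(\ ,\ )$.

\begin{Lemma}\label{lem:poly}
Let $O$ have length $k$, and let $a,b\in H_F$. The series
$$\bigl(I_O(z),I_{O'}(-z)\bigr)\qquad\text{and}\qquad\bigl(J_O(z),I_a(-z)\otimes I_b(-z)\bigr)$$
belong to $\Lambda[z]$. Their values at $z=0$ are $\langle OO'\rangle$ and $2^k\langle Oab\rangle$.
\end{Lemma}

\begin{proof}
Cap $[G]^\sm$ with $\kappa_\Delta(O)\kappa_\infty(O')$ for the line, and with $\kappa_\Delta(O)\kappa_{\infty_+}(a)\kappa_{\infty_-}(b)$ for the conic. Push forward to $B$. As $G$ is proper over $B$, in each bidegree the result is $[B]$ times a polynomial in $z$. Since $d\ge0$, homogeneity bounds both $d$ and the power of $z$. So the sum over all bidegrees is an element $p(z)\in\Lambda[z]$.

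By Lemma \ref{lem:basic} (2), $p(0)$ can be computed on a smooth fibre of $\cC$. This gives the stated values, because $\Delta$ has degree $2$ on a conic. On the other hand, $p(z)$ is the localized integral over $G$, multiplied by $2z$ in the case of the conic.

To compute that integral, blow up $\cC\times\Aff^1$ along the sections at infinity in the fibre $\tau=0$. Let $T$ act trivially on the coordinate $\tau$ of $\Aff^1$. The fibre $\tau=0$ is now $\cC$ with one line attached at each section at infinity. Each of these lines carries the inverse of the standard action, and the proper transform of the section meets it at its origin.

In the moduli stack of this family take the open set of maps with no bubble over the new nodes. The new nodes are isolated fixed points of the total space. So the fixed locus of our open set is a union of connected components of the whole fixed locus, and is proper over $\Aff^1$. The localized integral is therefore independent of $\tau$. By Lemma \ref{lem:basic} (2), at $\tau=1$ it is the integral we want. By Lemma \ref{lem:basic} (2) and (3), at $\tau=0$ it gives the pairings in the statement.
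\end{proof}

Let $I$ be the $\Lambda[z]$-linear map sending $\alpha\in H_F$ to $I_\alpha(z)$.

\begin{Proposition}\label{prop:alg}
There is a graded commutative $\Lambda$-algebra $A$, with a trace $\tr\colon A\to\Lambda$ and a multiplicative map $O\mapsto[O]\in A$, having the following properties.
\begin{enumerate}
\item The monomials of length one identify $A$ with $H_F\otimes\Lambda$. The product respects degree and charge, the trace form is perfect and has charge zero, and $A/(q,y)A=H_F$ as algebras.
\item For each $O$ of length $k$ there are $B_O\in A[z]$ and $D_O\in(A\otimes A)[z]$ such that
\begin{gather*}
I_O=I(B_O),\qquad J_O=(I\otimes I)(D_O),\qquad B_O(0)=[O],\\
(\tr\otimes\tr)\bigl(D_O(0)\cdot(a\otimes b)\bigr)=2^k\tr([O]ab).
\end{gather*}
\end{enumerate}
\end{Proposition}

\begin{proof}
Put $g_z(\alpha,\beta)=(I_\alpha(z),I_\beta(-z))$. By Lemma \ref{lem:poly} this is a matrix over $\Lambda[z]$. Modulo $y$ it is the Poincar\'e pairing. Its determinant has degree zero, so it is a unit of $F[[y]]$.

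Hence there is a unique $B_O\in H_F\otimes\Lambda[z]$ with $g_z(B_O,\beta)=(I_O(z),I_\beta(-z))$ for all $\beta$. The map $I$ is the identity modulo $y$, so it is invertible over $F[z^{\pm1}][[q,y]]$. It follows that $I_O=I(B_O)$. The element $D_O$ is found in the same way from the second pairing of Lemma \ref{lem:poly}.

Setting $z=0$ in the first pairing gives
\begin{equation}\label{eq:split}
\langle OO'\rangle=g_0\bigl(B_O(0),B_{O'}(0)\bigr).
\end{equation}
Let $A$ be the free graded commutative $\Lambda$-algebra on $H_F$, modulo the ideal of all $O$ with $\langle OO'\rangle=0$ for every $O'$. Put $\tr[O]=\langle O\rangle$. By \eqref{eq:split}, every $O$ is congruent to the element $B_O(0)$ of length one. Since $g_0$ is perfect, no nonzero element of length one lies in the ideal. Modulo $(q,y)$ the correlators are integrals of cup products. The formula for $D_O(0)$ is the last assertion of Lemma \ref{lem:poly}.
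\end{proof}

\section{Positivity}\label{sec:pos}

Let $\Phi_O$ be the coefficient of $1$ in $I_O$, and $\Psi_O$ the coefficient of $1\otimes1$ in $J_O$. They are integrals over a fibre of $\ev$. Define a linear form $u$ on $H$ by $u(\alpha)=\Phi_\alpha$. It vanishes on classes of nonzero charge, and by Proposition \ref{prop:alg}
\begin{equation}\label{eq:u}
\Phi_O=u(B_O),\qquad\Psi_O=(u\otimes u)(D_O).
\end{equation}
On a fibre of $\ev$, the class $\kappa_\Delta(\alpha)$ of a divisor class $\alpha$ is $z$ times the degree of $\alpha$ on the curve. Therefore
\begin{equation}\label{eq:div}
\Phi_{O\otimes c_1(X)}=zq\,\partial_q\Phi_O,\qquad\Psi_{O\otimes h}=zy\,\partial_y\Psi_O .
\end{equation}
For $M\subset\{1,\dots,k\}$ let $O_M$ be the corresponding submonomial of $O$, and let $M'$ be the complement of $M$.

\begin{Lemma}\label{lem:est}
There is a $\rho>0$, depending only on $X\subset\PP^N$, with the following property. Let $O$ be a monomial of length $k$ in classes of $\cP$, and let $z>0$.
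\begin{enumerate}
\item The coefficients of $\Phi_O$ and $\Psi_O$ are nonnegative.
\item For each $d$, their coefficients of $q^d$ converge for $|y|<\rho$.
\item Coefficient by coefficient,
$$\Psi_{O\otimes h^{\otimes\nu}}\ \ge\ q^{d_0}y^{D_0}\sum_M\Phi_{O_M}\Phi_{O_{M'}} .$$
\end{enumerate}
\end{Lemma}

\begin{proof}
For the line, let $V_D$ be the space of vector polynomials
$$f=\tilde x\,t^D+a_1t^{D-1}+\dots+a_D,$$
where $\tilde x\in\C^{N+1}$ is a fixed lift of $x$. The entries of $a_j$ have weight $j$. There is a proper equivariant morphism $\ev^{-1}(x)\to V_D$, which replaces each tree of bubbles by a base point of multiplicity equal to its $h$-degree (\cite{Gi}, \cite[Lemma 2.6]{LLY}). For the conic, the two projections $t_\pm\colon\cC\to\PP^1$ give a proper morphism $(\varepsilon,f_+,f_-)\colon\ev^{-1}(x)\to\Aff^1\times V_D\times V_D$.

Add to a map in $Y$ a list of $k$ points of the affine part of the curve, together with their images in $X$. Taking closures, we get a subvariety $Y^{[k]}\subset V\times X^k$, where $V$ is a vector space with positive weights. By Proposition \ref{prop:honest}, and since $[\Delta]$ is $z$ at the origin and $0$ at infinity, the coefficients of $q^dy^D$ in $\Phi_O$ and $\Psi_O$ are
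$$z^k\vol(Y^{[k]},O)\qquad\text{and}\qquad2z^{k+1}\vol(Y^{[k]},O).$$
Now (1) follows from Lemma \ref{lem:vol} (1).

(2) Each class in $\cP$ is dominated by a combination of powers of $h$, so we may assume $\alpha_i=h^{p_i}$. The value of $f$, or of $f_+$, at the $i$-th point is a nonzero section of $\mathcal O(-1)$ on $Y^{[k]}$, of weight $D$. So $Dz-h$ is effective there, and replacing a factor $h$ by $Dz$ can only increase the volume. This bounds our coefficients by a polynomial in $D$ times $\vol(Y^{[0]})$, for fixed $O$ and $z$.

The variety $Y^{[0]}$ is a union of irreducible components of the zero set of equations of weight $\le aD$, where $a$ depends only on $X\subset\PP^N$. For the line, these equations say that $f$ maps into $X$. For the conic, they say that $f_+$ maps into $X$ and that $f_+(t)$ is proportional to $t^Df_-(\varepsilon/t)$. We have $\vol(V_D)=(D!\,z^D)^{-(N+1)}$. So Lemma \ref{lem:vol} (2) gives, for $D\ge1$,
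$$\vol(Y^{[0]})\le z^{-\dim Y}\,(aD)^{s(N+1)D+n}\,(D!)^{-s(N+1)} .$$
The right side grows at most exponentially in $D$, at a rate independent of $d$ and $O$.

(3) Take the conic, with $x=(x_+,x_-)\in U$ very general. Let $Z^\pm_{d,D}$ be the space of maps $\PP^1\to X$ of bidegree $(d,D)$ sending $\infty$ to $x_\pm$. It is smooth of dimension $d$.

The coefficients of $\Psi_O$ are $z^k$ times the volumes of the effective divisors $\{\varepsilon=0\}\subset Y^{[k]}$. Among the components of these divisors are those of the closure $\Gamma$ of
$$\bigl\{(f,f')\in Z^+_{d+d_0,D+D_0}\times Z^-_{d',D'}\ :\ f(0)=f'(0)\bigr\},$$
taken with the points in $M$ on the first line and the other points on the second. Different choices of $(d,D,d',D',M)$ give different components. After removing fixed powers of $t$, we regard $f$ and $f'$ as points of $V_{D+D_0}$ and $V_{D'}$. Let $W$ be the closure of
$$\bigl\{(t^{D_0}f,f')\ :\ f\in Z^+_{d,D},\ f'\in Z^-_{d',D'}\bigr\},$$
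with the $k$ points distributed in the same way.

We claim that $W\subset\Gamma$. Let $f$ and $f'$ be general in their components. The components are invariant under translation of $t$, and $(f(t),f'(t))\in U$ for $t$ near $\infty$. So $(f(0),f'(0))\in U$. Attach to $f$, at $0$, a very free curve of bidegree $(d_0,D_0)$ which passes through $f'(0)$ at another point $p$. On the resulting nodal curve, the pull-back of $T_X$ twisted by $-p-\infty$ has no $H^1$. Hence the map deforms to maps $\PP^1\to X$ with $\infty\mapsto x_+$ and $0\mapsto f'(0)$. The corresponding polynomials tend to $t^{D_0}f$, and this proves the claim.

Consider the equations $a_j=0$, $D<j\le D+D_0$, on $V_{D+D_0}$. Near a general point of $W$, their solutions in $\Gamma$ have the form $(t^{D_0}f,f')$ with $f$ and $f'$ free of base points. So these solutions lie in $W$. Thus $W$ is a union of components of the zero set, of codimension $d_0-n=\nu$ in $\Gamma$. By Lemma \ref{lem:vol} (2),
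$$\bigl((D+D_0+D')z\bigr)^\nu\vol(\Gamma,O)\ge\vol(W,O).$$
Multiplied by $z^k$, the right side is the product of a coefficient of $\Phi_{O_M}$ and a coefficient of $\Phi_{O_{M'}}$. Now sum, and use \eqref{eq:div}.
\end{proof}

Let $\mathbb F$ be an algebraic closure of $F((y))$. Let $A_{\mathbb F}$ be the algebra obtained from $A$ by setting $q=1$ and extending scalars to $\mathbb F$.

\begin{Theorem}\label{thm:factor}
The algebra $A_{\mathbb F}$ has $\mathbb F$ as a direct factor.
\end{Theorem}

\begin{proof}
\emph{Step 1: specializing $y$.} We do not know that the structure constants of $A$ converge, and we get round this with a field embedding.

Let $O$ run over the monomials in homogeneous classes of $H_F$ of charge zero. The coefficients of the monomials in $q$ and $z$ in $\Phi_O$ and $\Psi_O$ generate a countable $F$-subalgebra of $F[[y]]$. By Lemma \ref{lem:est} (2) it consists of series convergent for $|y|<\rho$. Choose $y_0\in(0,\rho)$ at which no nonzero element of it vanishes. Evaluation at $y_0$ is then injective. It extends to an $F$-embedding into $\C$ of a countable subfield of $F((y))$ which also contains the coefficients of the product, the trace, and all $B_O$ and $D_O$.

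Apply this embedding and extend multilinearly over $\C$. We get a complex algebra over $\C[q]$, whose fibre at $q=1$ we call $A_\C$. The dimensions of local factors do not change under extension of algebraically closed fields. So it suffices to find a factor $\C$ of $A_\C$.

For each power of $q$, the identities \eqref{eq:u} involve only finite sums of products in $F[[y]]$. Hence they persist, with $\Phi_O$ and $\Psi_O$ evaluated at $y_0$. By \eqref{eq:u} and \eqref{eq:div},
$$zq\,\partial_qu(\alpha)=u\bigl(B_{\alpha\otimes c_1(X)}\bigr)\qquad(\alpha\in H_0).$$
For fixed $z>0$ this is a linear system with polynomial coefficients, whose only finite singularity is a singularity of the first kind at $q=0$. So its formal solution $u$ is an entire function of $q$. By \eqref{eq:u} the same holds for all $\Phi_O$ and $\Psi_O$. We now put $q=1$.

\emph{Step 2: letting $z$ tend to $0$.} We have $u(1)\ge1$. Choose a sequence $z\to0^+$ along which $u/\|u\|$ converges to a form $\varphi\ne0$. Let $A_0\cong H_0$ be the subalgebra of $A_\C$ of charge zero, and write $\varphi=\tr(v\,\cdot\,)$ with $v\in A_0$. Since $B_O$ and $D_O$ are polynomial in $z$, Proposition \ref{prop:alg} gives
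$$\Phi_O/\|u\|\to\varphi([O]),\qquad\Psi_O/\|u\|^2\to2^k\tr([O]v^2)$$
for $O$ of length $k$. In the rest of the proof all products are taken in $A_\C$. By Lemma \ref{lem:est}, $\varphi$ is nonnegative on every product of elements of $\cP$. Moreover, for $p\in\cP$ and all $k$,
\begin{equation}\label{eq:key}
2^{k+\nu}\tr(p^kh^\nu v^2)\ \ge\ y_0^{D_0}\sum_{j=0}^k\binom kj\varphi(p^j)\,\varphi(p^{k-j}).
\end{equation}

\emph{Step 3: comparing growth rates.} Write $A_0=\prod A_i$ with $A_i$ local, and $v=\sum v_i$. Let $\mathfrak m_i$ be the maximal ideal of $A_i$. Choose $p$ in the interior of $\cP$, and let $\lambda_i$ be its image in $A_i/\mathfrak m_i=\C$. For general $p$ we have $(p-\lambda_i)v_i\ne0$ whenever $\mathfrak m_iv_i\neq0$, and we assume this.

The form $\varphi(p^j\,\cdot\,)$ is nonnegative on $\cP$, and $p$ is an interior point. Hence there is a constant $c>0$ with
\begin{equation}\label{eq:int}
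\varphi(p^{j+1})\ge c\,\|p^jv\|\qquad\text{for all }j\ge0.
\end{equation}
Also $p-\delta\cdot1\in\cP$ for some $\delta>0$, so $\varphi(p^{j+1})\ge\delta^j\varphi(p)>0$. Therefore $\lambda=\max\{|\lambda_i|:v_i\ne0\}$ is positive.

Call $i$ \emph{dominant} if $v_i\ne0$ and $|\lambda_i|=\lambda$. Let $m$ be the largest integer such that $(p-\lambda_i)^mv_i\ne0$ for some dominant $i$. For large $j$, the norm $\|p^jv\|$ lies between two positive multiples of $j^m\lambda^j$. So the left side of \eqref{eq:key} is $O(k^m(2\lambda)^k)$. By \eqref{eq:int}, the terms with $k/3\le j\le2k/3$ make the right side at least a positive multiple of $k^{2m}(2\lambda)^k$. It follows that $m=0$. By the choice of $p$, this means that $\mathfrak m_iv_i=0$ for every dominant $i$.

If $\mathfrak m_i\ne0$ for a dominant $i$, then $v_i$ is not a unit, so $v_i\in\mathfrak m_i$ and $v_i^2=0$. If this happened for every dominant $i$, the left side of \eqref{eq:key} would be $o((2\lambda)^k)$. That contradicts the lower bound. So $A_i=\C$ for some $i$.

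Let $e$ be the unit of this $A_i$, and let $a\in A_\C$ have charge $w\ne0$. Then $a$ is nilpotent. For any $b$ of charge $-w$, the element $eab\in\C e$ is nilpotent, hence zero. As the trace form is perfect, $ea=0$. Thus $eA_\C=\C e$.
\end{proof}

\section{Hodge diamonds}

\begin{proof}[Proof of Theorem \ref{thm:rel}]
Choose $Q$ and the presentation $H=S/\mathfrak a$ over $F$. Send each generator to the corresponding element of length one in $A$. This defines a homomorphism $S\otimes\Lambda\to A$ which respects degree and charge, and which reduces to $S\to H_F$ modulo $(q,y)$.

Every graded piece is a finite $F[[y]]$-module, and $A$ is free over $\Lambda$. By Nakayama's lemma the homomorphism is surjective, and its kernel is generated by lifts $\tilde f_j$ of a bihomogeneous basis of $R$. The lifts can be chosen with the same degrees and charges. Hence
$$A_{\mathbb F}=(S\otimes\mathbb F)/(\tilde f_j).$$

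Let $\mathfrak m\subset S\otimes\mathbb F$ be the maximal ideal belonging to the factor found in Theorem \ref{thm:factor}. Elements of nonzero charge are nilpotent in $A_{\mathbb F}$, so $\mathfrak m$ contains all elements of nonzero charge. Consequently $\mathfrak m/\mathfrak m^2\cong Q\otimes\mathbb F$, compatibly with charge. The local ring of $A_{\mathbb F}$ at $\mathfrak m$ is a field, so the $\tilde f_j$ span $\mathfrak m/\mathfrak m^2$. This gives a surjection $R_w\otimes\mathbb F\to Q_w\otimes\mathbb F$ for each $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \S\ref{sec:rc}, $X$ is the product of a manifold with $c_1=0$ and a rationally connected manifold. Both factors are simply connected and rationally elliptic. The first is a point by \cite[Corollary 1.4 (1)]{SY}. So Theorem \ref{thm:rel} applies to $X$.

(1) Charge and degree have the same parity. By Theorem \ref{thm:FH}, $R_w=0$ for odd $w$. Hence $Q_w=0$ for odd $w$, and $H$ is generated in even degrees.

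(2) Now $S$ is a polynomial ring and $H$ is a finite dimensional complete intersection. So $\dim R=\dim Q$, and Theorem \ref{thm:rel} gives
\begin{equation}\label{eq:eq}
\dim R_w=\dim Q_w\qquad\text{for all }w.
\end{equation}
Let $(a_i,a_i')$ be the Hodge types of the generators and $(b_j,b_j')$ those of the relations. The Koszul resolution gives
$$\sum_{p,q}h^{p,q}\,\xi^p\zeta^q=\frac{\prod_j\bigl(1-\xi^{b_j}\zeta^{b'_j}\bigr)}{\prod_i\bigl(1-\xi^{a_i}\zeta^{a'_i}\bigr)} .$$

For each primitive vector $\ell=(\ell_1,\ell_2)$ collect the factors whose exponent is a multiple of $\ell$. Their quotient has the form $P_\ell(\xi^{\ell_1}\zeta^{\ell_2})$, where $P_\ell$ is a rational function of one variable with $P_\ell(0)=1$. Factors belonging to different $\ell$ are coprime in $\C[\xi,\zeta]$, and the whole product is a polynomial. So every $P_\ell$ is a polynomial. By \eqref{eq:eq},
$$\sum_\ell|\ell_1-\ell_2|\deg P_\ell=\sum_j|b_j-b'_j|-\sum_i|a_i-a'_i|=0 .$$
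Thus $P_\ell=1$ for $\ell\ne(1,1)$, and the Hodge polynomial of $X$ is a polynomial in $\xi\zeta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mon}]
The number $\langle c_n(X),[X]\rangle$ is the Euler characteristic, which is positive by Theorem \ref{thm:main} (1). If $c_1(X)=\lambda\omega$ with $\omega$ a K\"ahler class and $\lambda\ge0$, then $-K_X$ is nef, and $X$ is of Hodge--Tate type by Theorem \ref{thm:main} (2). If $\lambda<0$, then $K_X$ is ample.
\end{proof}

\end{document}
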